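\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[A short proof of the regularity of quotients]
{A short proof of the regularity of quotients of Drinfeld modular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a finite module over the coefficient ring $A$ of a Drinfeld
module. Kondo and Yasuda found a class of subgroups of $\Aut_A(N)$,
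including $\Gamma_0$, $\Gamma_1$ and parabolic subgroups, by which the
Drinfeld modular scheme of level $N$ has a regular quotient.

We give a short global proof of their theorem. The coordinate ring of the
moduli is obtained from the ring of invariants by adjoining the level
points one at a time, each as a root of an explicit monic polynomial.
Hence the quotient map is flat, and regularity descends from Drinfeld's
theorem on full level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
Let $F$ be a function field in one variable with field of constants $\F_q$,
let $\infty$ be a place of $F$, and let $A \subset F$ be the ring of
functions regular away from $\infty$. Fix an integer $d \ge 1$.

For a finite $A$-module $N$, Kondo and Yasuda \cite{KY} introduced the
moduli $\cM^d_N$ of Drinfeld modules of rank $d$ with structure of level
$N$. It carries an action of $\Aut_A(N)$. They call a subgroup admissible
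if it is defined by congruences $g_{i,j} \equiv \delta_{i,j}$ on the matrix
entries, with a separate modulus for each entry. Over $\Spec A$, their
main theorem reads as follows. The full statement, over an open subscheme of
$\Spec A$, is Theorem~\ref{thm:main}.

\begin{thm}[Kondo--Yasuda]
Let $N=N_1 \oplus N_2$ be a torsion $A$-module with at most $d$ generators,
where $N_1$ and $N_2$ have disjoint supports and $|\Supp N_2| \ge 2$.
Then $\cM^d_N/H$ is regular for every admissible subgroup $H$ of
$\Aut_A(N_1)$.
\end{thm}

The theorem is used in \cite[Section 6.3]{KY} to write Hecke operators on
higher Chow groups as a pullback followed by a pushforward. The purpose of
this article is to give a simpler proof of it.

\subsection{Outline of proof}
The proof in \cite{KY} is local, and is modeled on that of Katz and Mazur
\cite[Thm 7.5.1]{KM} for elliptic curves. It constructs supersingular
points, reduces to the deformation ring at such a point, and takes
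invariants along a doubly indexed filtration of $H$, using
\cite[Prop.\ 7.5.2]{KM} at each step and Dickson's theorem \cite{Dickson}
at the end. Bieker's regularity theorem \cite{Bieker} for Drinfeld shtukas
of level $\Gamma_0(\wp^n)$ also goes through deformations at supersingular
points.

We prove instead that the quotient map is flat. Locally on $\Spec A$, the
moduli is the spectrum of a ring $B$, and the universal level structure is
an equivariant additive map $\psi:N \to B$. Let $e_1,\dots,e_r$ be suitably
ordered generators of $N_1$, and put $x_i=\psi(e_i)$. Consider the tower
\[
B^H \subset B^H[x_1] \subset \dots \subset B^H[x_1,\dots,x_r]=B.
\]
The conjugates of $x_i$ over the preceding ring are the $\psi(v)$, where
$v$ runs over the orbit of $e_i$ under the stabilizer of
$e_1,\dots,e_{i-1}$. This orbit is an $H$-stable set from which some cosets
of an $H$-stable submodule have been removed, and these cosets are
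represented by combinations of $e_1,\dots,e_{i-1}$. Therefore
$\prod_v (X-\psi(v))$ has its coefficients in the preceding ring, and each
step of the tower is free. All primes and all heights are treated at once.

The model for this argument is Steinberg's construction
\cite[Lemma 2, Thm B]{Steinberg} of a monomial basis of
$\F_q[x_1,\dots,x_n]$ over its $\GL_n(\F_q)$-invariants, which parallels
Artin's treatment of symmetric polynomials \cite{Artin}. What we add is
that the method extends to admissible groups and applies directly to the
coordinate ring of the moduli. Products of $X-\psi(v)$ over submodules
already occur in \cite[Section 8]{KY}, where they provide local parameters.

The only substantial result we quote is Drinfeld's theorem on full level
(Theorem~\ref{thm:Drinfeld}). We need no further deformation theory, no
theorem of invariant theory, and no result of \cite{KY}.

\subsection{Organization}
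In Section~\ref{sec:moduli} we recall the moduli of level $N$ and deduce
its regularity from Drinfeld's theorem. Section~\ref{sec:admissible}
contains the definition of admissible subgroups and two lemmas on them. The
main theorem is stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. References to \cite{KY} use the numbering of the
arXiv version.

\section{Moduli of level $N$ and its regularity}
\label{sec:moduli}

A prime means a nonzero prime ideal of $A$. The modules used as levels are
torsion $A$-modules with at most $d$ generators. Up to isomorphism, these
are the submodules of the modules $(A/I)^d$ with $I \neq 0$. We write
$N[I]$ for the part of $N$ killed by $I$.

\subsection{Definitions}
We take Drinfeld modules in standard form (see \cite[Section 5]{Drinfeld}).
Thus a Drinfeld module of rank $d$ over an $A$-scheme $S$ is a line bundle
$E$ whose additive group is equipped with an action of the ring $A$. In a
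local linear coordinate $X$, each nonzero $a \in A$ acts by an additive
polynomial $\phi_a(X)=aX+\cdots$ of degree $|A/(a)|^d$ whose leading
coefficient is a unit. Isomorphisms are linear.

For a nonzero ideal $I$, the scheme $E[I]$ is finite locally free of rank
$|A/I|^d$ over $S$. Away from $V(I)$ it is \'etale locally isomorphic to
$(A/I)^d$. A closed subscheme of $E$ that is finite locally free over $S$
is a Cartier divisor, given locally by a monic polynomial. Inclusion of two
such divisors means divisibility of the polynomials, so it is a closed
condition on $S$.

\begin{defn}
A structure of level $N$ on $E$ is an $A$-linear map $\psi:N \to E(S)$ such
that
\begin{equation}\label{eq:level}
\sum_{v \in N[\wp]} [\psi(v)] \subset E[\wp]
\quad\text{for every prime } \wp.
\end{equation}
\end{defn}

If $\wp$ is not in the image of $S$, then $E[\wp]$ is \'etale, and the
condition at $\wp$ says that $\psi$ is injective on $N[\wp]$ in each
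geometric fiber. In particular, over an $F$-scheme, a level structure is
the same as a fiberwise injective $A$-linear map.

For $N=(A/I)^d$ this is Drinfeld's definition. The definition in
\cite[Def.\ 4.1.1]{KY} requires
\begin{equation}\label{eq:KY}
\sum_{v \in N[a]} [\psi(v)] \subset E[a]
\quad\text{for every } a \in A.
\end{equation}
This implies \eqref{eq:level}, since $E[\wp]=\bigcap_{a \in \wp}E[a]$. We
show in Proposition~\ref{prop:regular} that the two definitions give the
same moduli.

\subsection{Representability}
For a nonempty open subscheme $U \subset \Spec A$, let $\cM^d_{N,U}$ be the
functor of isomorphism classes of pairs $(E,\psi)$ over $U$-schemes. We
call $(N,U)$ \emph{rigid} if $|\Supp N| \ge 2$ or $\Supp N \not\subset U$.
These are Assumptions (1) and (2) of \cite[Prop.\ 4.2.1]{KY}. In either
case the open sets $U \setminus \{\wp_0\}$, for $\wp_0 \in \Supp N$,
cover $U$.

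\begin{lem}\label{lem:rep}
Let $\wp_0 \notin U$ be a prime and let $v_0 \in N[\wp_0]$ be nonzero. Then
$\cM^d_{N,U}$ is an affine scheme $\Spec B$, and the universal Drinfeld
module has a unique coordinate in which $\psi(v_0)=1$. In this coordinate,
$B$ is generated over $\cO(U)$ by the coefficients of the $\phi_a$, the
inverses of their leading coefficients, and the $\psi(v)$ for $v \in N$.
\end{lem}

\begin{proof}
The section $\psi(v_0)$ vanishes nowhere, so it trivializes $E$. An
isomorphism class is therefore the same as a family of polynomials $\phi_a$
and functions $\psi(v)$ with $\psi(v_0)=1$ that satisfy the definitions
above. Once the leading coefficients are inverted, these definitions are
polynomial equations in the listed elements.
\end{proof}

It follows that, for any rigid $(N,U)$, the pairs $(E,\psi)$ have no
nontrivial automorphisms. So $\cM^d_{N,U}$ is a Zariski sheaf, and by
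gluing it is an affine $U$-scheme.

\subsection{Regularity}
We quote the following two results. Regular rings are understood to be
noetherian.

\begin{thm}[{Drinfeld \cite[Prop.\ 5.3, Prop.\ 5.4 and Corollary]{Drinfeld}}]
\label{thm:Drinfeld}
Let $I$ be a nonzero ideal contained in at least two primes. Then
$\cM^d_{(A/I)^d,\,\Spec A}$ is regular, and it is smooth over
$\Spec A \setminus V(I)$.
\end{thm}

\begin{lem}[{see \cite[Thm 23.7]{Matsumura}}]\label{lem:descent}
A ring that has a faithfully flat regular algebra is regular.
\end{lem}

To pass from full level to level $N$ we add one point at a time. For
deformation rings this device is due to Drinfeld
\cite[Prop.\ 4.3]{Drinfeld}; see also \cite[Prop.\ 2.3.1]{KY}.

\begin{lem}\label{lem:step}
Let $N \subset N'$. Suppose that $\Supp N \not\subset U$ and that
$\cM^d_{N,U}$ is flat over $U$. Then the restriction map
$\cM^d_{N',U} \to \cM^d_{N,U}$ is finite and faithfully flat.
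\end{lem}

\begin{proof}
By induction we may assume $N'/N \cong A/\wp$. Let $(E,\psi)$ be the
universal pair over $S=\cM^d_{N,U}$. Choose $e \in N' \setminus N$ killed
by a power of $\wp$, and killed by $\wp$ if $N'[\wp] \neq N[\wp]$. The
$A$-linear extensions $\psi'$ of $\psi$ to $N'$ correspond, by
$x=\psi'(e)$, to the points of
\[
Y=\{x \in E \mid ax=\psi(ae) \text{ for all } a \in \wp\}.
\]
Take $\pi \in \wp \setminus \wp^2$. After a finite faithfully flat base
change, the equation $\pi x=\psi(\pi e)$ has a solution. The solution is
torsion, and its $\wp$-primary component lies in $Y$ because
$\wp=(\pi)+\wp^n$ for all $n \ge 1$. Hence $Y$ is an $E[\wp]$-torsor. Set
\[
Z=\begin{cases}
Y & \text{if } N'[\wp]=N[\wp],\\
E[\wp]-\sum_{v \in N[\wp]}[\psi(v)] & \text{otherwise.}
\end{cases}
\]
In the second case $Y=E[\wp]$ and $|N[\wp]|<|A/\wp|^d$. So in both cases
$Z \subset Y$ is finite locally free of positive rank over $S$.

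By \eqref{eq:level}, $\cM^d_{N',U}$ is a closed subscheme of $Z$. The two
agree over $F$. Indeed, there is nothing to check in the first case. In the
second case $E[\wp]$ is \'etale over $S \otimes_A F$, so a point $x$ of $Z$
avoids $\psi(N[\wp])$ in each fiber, and $\psi'$ is injective on
$N'[\wp]=N[\wp] \oplus Ae$. Since $Z$ is flat over $U$, we conclude that
$\cM^d_{N',U}=Z$.
\end{proof}

\begin{prop}\label{prop:regular}
If $(N,U)$ is rigid, then $\cM^d_{N,U}$ is regular and flat over $U$, and
its universal level structure satisfies \eqref{eq:KY}.
\end{prop}

\begin{proof}
The assertions are local on $U$. So we may assume that
$\Supp N \not\subset U$, and that there are two distinct primes outside
$U \cup \Supp N$. Let $J$ be their product, let $L=(A/J)^d$, and let $I$ be
the annihilator of $N$. We have inclusions
\[
L \subset N \oplus L \subset (A/IJ)^d.
\]
By Theorem~\ref{thm:Drinfeld}, the moduli for the first module is flat over
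$U$, and that for the last is regular. Lemma~\ref{lem:step}, applied twice,
and Lemma~\ref{lem:descent} show that $\cM^d_{N \oplus L,U}$ has both
properties. It is a finite \'etale covering of $\cM^d_{N,U}$, namely the
scheme of isomorphisms $L \cong E[J]$. Hence both properties descend to
$\cM^d_{N,U}$. Finally, \eqref{eq:KY} is a closed condition that holds over
$F$, so by flatness it holds everywhere.
\end{proof}

\section{Admissible subgroups}
\label{sec:admissible}

\subsection{Definition and examples}

\begin{defn}\label{def:admissible}
A subgroup $H \subset \Aut_A(N)$ is admissible if there are a decomposition
$N=Ae_1 \oplus \dots \oplus Ae_r$, with $Ae_i \cong A/\wp_i^{n_i}$ for
primes $\wp_i$ and integers $n_i \ge 1$, and submodules
$M_i \subset N[\wp_i^{n_i}]$ such that
\begin{gather}
M_i=\bigoplus_{j=1}^r (M_i \cap Ae_j) \quad\text{for all } i,
\label{eq:split}\\
H=\{g \in \Aut_A(N) \mid ge_i \in e_i+M_i \text{ for all } i\}.
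\label{eq:H}
\end{gather}
\end{defn}

This restates the definition in \cite[Section 5]{KY}. If $N$ is
$\wp$-primary, the possible $M_i$ are the modules
$\bigoplus_j \wp^{m_{i,j}}e_j$ with
$\max\{0,n_j-n_i\} \le m_{i,j} \le n_j$, and \eqref{eq:H} is Condition
$(*1)$ there. In general $M_i$ lies in the $\wp_i$-primary part of $N$, so
the admissible subgroups are the products of admissible subgroups for the
primary parts.

For example, let $N=(A/\wp^n)^d$ and $M_2=\dots=M_d=N$. Then $M_1=Ae_1$
gives $\Gamma_0$, and $M_1=0$ gives $\Gamma_1$. The parabolic subgroup
stabilizing a coordinate flag is obtained by taking for $M_i$ the smallest
member of the flag that contains $e_i$.

\subsection{Orbits}
Let $H$ be admissible. Any choice of images $ge_i \in e_i+M_i$ defines an
endomorphism $g$ of $N$. As $N$ is finite, $g$ belongs to $H$ as soon as it
is surjective.

\begin{lem}\label{lem:stable}
The sets $M_i$ and $e_i+M_i$ are $H$-stable. If $e_j \in M_i$, then
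$M_j \subset M_i$.
\end{lem}

\begin{proof}
For $k \neq i$ and $w \in M_i \cap Ae_k$, the map that sends $e_i$ to
$e_i+w$ and fixes the other generators lies in $H$. So by \eqref{eq:split},
$M_i$ is generated by the elements $he_i-e_i$ with $h \in H$, together with
the multiples $ae_i$ that lie in $M_i$. For $g \in H$, the images
\[
g(he_i-e_i)=ghe_i-ge_i, \qquad g(ae_i)=ae_i+a(ge_i-e_i)
\]
of these generators lie in $M_i$. Thus $M_i$ is stable, and so is
$e_i+M_i$. The same list of generators shows that $M_j$ is contained in
every $H$-stable submodule that contains $e_j$.
\end{proof}

From now on we number the generators so that $|M_1| \le \dots \le |M_r|$.
Set
\[
R=\bigoplus_{j=1}^r \wp_j e_j, \qquad
V_i=\bigoplus_{j<i} Ae_j, \qquad
\Omega_i=(e_i+M_i) \setminus (V_i+R).
\]
The module $R$ is the radical of $N$, hence is $H$-stable. Note that
$e_i \in \Omega_i$.

\begin{lem}\label{lem:orbit}
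For each $v \in \Omega_i$, some $g \in H$ fixes $e_1,\dots,e_{i-1}$ and
sends $e_i$ to $v$.
\end{lem}

\begin{proof}
Write $v=\sum_j a_je_j$. If $a_i \notin \wp_i$, let $g$ send $e_i$ to $v$
and fix the other generators. This map is surjective, so it lies in $H$.

Suppose $a_i \in \wp_i$. Since $v \notin V_i+R$, we have $a_j \notin \wp_j$
for some $j>i$. By \eqref{eq:split}, the components $(a_i-1)e_i$ and
$a_je_j$ of $v-e_i$ lie in $M_i$, so $e_i,e_j \in M_i$.
Lemma~\ref{lem:stable} gives $M_j \subset M_i$, and our numbering forces
$M_j=M_i$. In particular $e_i \in e_j+M_j$. Let $g$ send $e_i$ to $v$, send
$e_j$ to $e_i$, and fix the other generators. Its image contains $v$ and
every $e_k$ with $k \neq j$, hence also $e_j$. So $g \in H$.
\end{proof}

\section{Main Theorem}
\label{sec:main}

\subsection{}
The following contains \cite[Thm 6.1.1]{KY}. There it is also assumed that
$N_1$ is nonzero and that the supports of $N_1$ and $N_2$ are disjoint; we
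do not need this.

\begin{thm}\label{thm:main}
Let $N=N_1 \oplus N_2$ be a torsion $A$-module with at most $d$ generators,
and let $U \subset \Spec A$ be an open subscheme such that $(N_2,U)$ is
rigid. Let $H \subset \Aut_A(N_1)$ be an admissible subgroup, acting
trivially on $N_2$. Then the quotient map
\[
\cM^d_{N,U} \to \cM^d_{N,U}/H
\]
is finite and faithfully flat, and $\cM^d_{N,U}/H$ is regular.
\end{thm}

\begin{rmk}
The hypothesis on $(N_2,U)$ is part of \cite[Thm 6.1.1]{KY}, but is not
repeated in the rough form \cite[Thm 1.1.1]{KY}. The following example,
which is not used later, shows that it cannot be dropped.

Let $A=\F_q[t]$, $d \ge 2$ and $U=\Spec A[1/(t-1)]$. Take
$N_1=(A/(t-1))^d$, $N_2=(A/(t))^d$ and $H=\Aut_A(N_1)$. A Drinfeld module
with a coordinate and a structure of level $N_2$ is given by
\[
\phi_t(X)=c\prod_{v \in \F_q^d}(X-v_1y_1-\dots-v_dy_d),
\]
with $c$ a unit and the $y_j$ arbitrary. Over $U$ these data are classified
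by $D=\F_q[c^{\pm1},y_1,\dots,y_d][1/(t-1)]$, where $t$ is the coefficient
of $X$ in $\phi_t$. Adding a structure of level $N_1$ gives an $H$-torsor
over $\Spec D$ which is also a $\Gm$-torsor over $\cM^d_{N,U}$. Hence
$\cM^d_{N,U}/H=\Spec D^{\Gm}$, where $y_j$ has weight $1$ and $c$ has
weight $1-q^d$. This is a neighborhood of the vertex of the cone over the
$(q^d-1)$-th Veronese embedding of $\mathbb{P}^{d-1}$, so it is singular.
\end{rmk}

\section{Proof of Main Theorem}
\label{sec:proof}

\subsection{A tower of rings}
The theorem is local on $U$, since taking invariants commutes with flat
base change. We may therefore assume that some $\wp_0 \in \Supp N_2$ lies
outside $U$. Choose a nonzero $v_0 \in N_2[\wp_0]$ and write
$\cM^d_{N,U}=\Spec B$ as in Lemma~\ref{lem:rep}, so that the universal
level structure is an additive map $\psi:N \to B$.

An element $g \in H$ acts on the moduli by
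$(E,\psi) \mapsto (E,\psi \circ g)$. It fixes $v_0$, so it preserves the
coordinate. Thus the $\phi_a$ have coefficients in $B^H$, and
$g(\psi(v))=\psi(gv)$ for $v \in N$.

We use the notation of Section~\ref{sec:admissible} for the module $N_1$.
Set
\[
x_i=\psi(e_i), \qquad B_0=B^H, \qquad B_i=B^H[x_1,\dots,x_i].
\]
We have $\psi(\sum_j a_je_j)=\sum_j \phi_{a_j}(x_j)$ and
$\psi(N_2) \subset B^H$. Together with Lemma~\ref{lem:rep}, this gives
\begin{equation}\label{eq:tower}
\psi(V_i) \subset B_{i-1}, \qquad B_r=B.
\end{equation}

\subsection{Some monic polynomials}
For a subset $T \subset N_1$, put
\[
f_T(X)=\prod_{v \in T}(X-\psi(v)) \in B[X].
\]
If $T$ is $H$-stable, then $f_T \in B^H[X]$.

\begin{lem}\label{lem:coefficients}
The polynomial $f_{\Omega_i}$ has coefficients in $B_{i-1}$.
\end{lem}

\begin{proof}
If $e_i \notin M_i$, then by \eqref{eq:split} the $i$-th component of every
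element of $e_i+M_i$ generates $Ae_i$. So $\Omega_i=e_i+M_i$, which is
$H$-stable by Lemma~\ref{lem:stable}.

If $e_i \in M_i$, then $\Omega_i=M_i \setminus T$, where by
\eqref{eq:split}
\[
T=M_i \cap (V_i+R)=(M_i \cap V_i)+(M_i \cap R).
\]
Thus $T$ is a disjoint union of cosets $w+(M_i \cap R)$ with $w \in V_i$,
and
\[
f_{M_i}(X)=f_{\Omega_i}(X)\prod_w f_{M_i \cap R}(X-\psi(w)).
\]
The modules $M_i$ and $M_i \cap R$ are $H$-stable, and
$\psi(w) \in B_{i-1}$ by \eqref{eq:tower}. Hence $f_{\Omega_i}$ is the
quotient of two monic polynomials in $B_{i-1}[X]$, and so lies in
$B_{i-1}[X]$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coefficients} and since $e_i \in \Omega_i$, there is a
surjection
\[
B_{i-1}[X]/(f_{\Omega_i}) \to B_i, \qquad X \mapsto x_i.
\]
We claim that it is injective. Let $Q \in B_{i-1}[X]$ have degree less than
$|\Omega_i|$ and satisfy $Q(x_i)=0$. The elements of $H$ given by
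Lemma~\ref{lem:orbit} act trivially on $B_{i-1}$. Applying them, we get
$Q(\psi(v))=0$ for all $v \in \Omega_i$. The differences of these roots are
units in $B \otimes_A F$, because $\psi$ is fiberwise injective over $F$.
By the Vandermonde determinant, $Q$ vanishes in $(B \otimes_A F)[X]$. Since
$B$ is flat over $A$ (Proposition~\ref{prop:regular}), we get $Q=0$.

Each $B_i$ is therefore free over $B_{i-1}$. By \eqref{eq:tower}, $B$ is a
free $B^H$-module with basis
\[
x_1^{k_1} \cdots x_r^{k_r}, \qquad 0 \le k_i<|\Omega_i|.
\]
In particular $B^H \to B$ is finite and faithfully flat. The ring $B$ is
regular by Proposition~\ref{prop:regular}, so $B^H$ is regular by
Lemma~\ref{lem:descent}.
\end{proof}

\end{document}
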